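\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\mfs}[1]{\mathfrak{S}_{#1}}
\newcommand{\sn}{\mathfrak{S}_n}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sP}{\#\mathsf{P}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\CeP}{\mathsf{C}_{=}\mathsf{P}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title[Coefficients of Hecke algebra characters]
{Roots of the full twist and coefficients of Hecke algebra characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaliszewski, Lambright and Skandera asked for cancellation-free formulas for
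the coefficients of the induced sign characters and irreducible characters of
the type $A$ Hecke algebra at the natural basis elements $T_w$. We show that
no such formulas exist unless $\NP=\PP$. Indeed, every difference of two
$\sP$ functions is a coefficient of a two-row induced sign character at some
$T_w$. Up to a known positive factor, such a difference can also be placed in
a degree in which all irreducible characters but one vanish. This extends the
obstruction to every efficiently computable family of induced sign characters
whose shapes have polynomially many boxes below the first row, including the
regular character, and to every such family of irreducible characters whose
shapes have polynomially many boxes outside the first row and column.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $H_n(q)$ be the {\em Hecke algebra} of the symmetric group $\sn$. It is
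generated over $\mathbb Z[q,q^{-1}]$ by $T_{s_1},\dotsc,T_{s_{n-1}}$, with
relations
\begin{equation}\label{eq:hecke}
\begin{alignedat}{2}
T_{s_i}^2&=(q-1)T_{s_i}+q, &&\\
T_{s_i}T_{s_j}T_{s_i}&=T_{s_j}T_{s_i}T_{s_j} &\qquad&\text{if $|i-j|=1$},\\
T_{s_i}T_{s_j}&=T_{s_j}T_{s_i} &\qquad&\text{if $|i-j|\geq2$}.
\end{alignedat}
\end{equation}
Multiplying generators along a reduced expression for $w\in\sn$, of length
$\ell(w)$, gives an element $T_w$. These elements form the {\em natural
basis}. Each partition $\lambda\vdash n$ indexes an irreducible character
$\chi_q^\lambda$, with $\chi_q^{(n)}(T_w)=q^{\ell(w)}$. It also indexes an
induced trivial character and an induced sign character,
\begin{equation}\label{eq:kostka}
\eta_q^\lambda=\sum_{\mu\vdash n}K_{\mu,\lambda}\,\chi_q^\mu,\qquad
\epsilon_q^\lambda=\sum_{\mu\vdash n}K_{\mu,\lambda}\,\chi_q^{\mu^\top},
\end{equation}
where $K_{\mu,\lambda}$ is a Kostka number and $\mu^\top$ is the conjugate of
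$\mu$. At $q=1$ these become the $\sn$-characters $\chi^\lambda$,
$\eta^\lambda$, $\epsilon^\lambda$.

The value of a character $\theta_q$ at $T_w$ lies in $\mathbb Z[q]$. We write
$[q^k]\theta_q(T_w)$ for its coefficients. Kaliszewski, Lambright and
Skandera~\cite[Sec.\,1]{KLS} asked whether, for $\theta_q=\epsilon_q^\lambda$
and $\theta_q=\chi_q^\lambda$, there are combinatorially defined sets
$R_k$, $S_k$ with
\begin{equation}\label{eq:ideal}
\theta_q(T_w)=\sum_k(-1)^{|S_k|}|R_k|\,q^k.
\end{equation}
(See also \cite{CHSS}.) For induced sign characters there are two reasons to
hope so. At $q=1$ there is such a formula: $(-1)^{\ell(w)}\epsilon^\lambda(w)$
counts the colorings of $1,\dotsc,n$ which are constant on the cycles of $w$
and use color $i$ exactly $\lambda_i$ times. Moreover, the main theorem of
\cite{KLS} is a subtraction-free rule for $\epsilon_q^\lambda$ at all products
$(1+T_{s_{i_1}})\cdots(1+T_{s_{i_m}})$, later extended in \cite{CS}. The signs
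in (\ref{eq:ideal}) would have to be irregular, however, as one sees from
\begin{equation*}
\epsilon_q^{(2,2)}(T_{2143})=3-2q+q^2,\qquad
\epsilon_q^{(2,2)}(T_{4321})=1-q^2+2q^3.
\end{equation*}

We answer the question in the negative. To give this a meaning we adopt the
usual requirement on a combinatorial interpretation~\cite{Pak}: the elements
of $R_k$ should have size polynomial in $n$ and be recognizable in polynomial
time. Thus we say that a family of characters has a {\em cancellation-free
formula} if the absolute value of $[q^k]\theta_q(T_w)$ belongs to the counting
class $\sP$. Here $w$ is given in one-line notation, and nothing is required
of the signs. The rules recalled above meet this requirement. Our results are
summarized in the following table, in which $\lambda$ runs over any
polynomial-time computable sequence of partitions, one for each $n$, and
$d$ is a fixed positive integer.

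\medskip
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|l|l|}
\hline
$\theta_q$ & Shape $\lambda\vdash n$ & Cancellation-free formula?\\
\hline
$\epsilon_q^\lambda,\ \eta_q^\lambda$ & $n-\lambda_1\leq d$ & yes\\
$\epsilon_q^\lambda,\ \eta_q^\lambda$ & $n-\lambda_1\geq n^{1/d}$
 & no, unless $\NP=\PP$\\
\hline
$\chi_q^\lambda$ & a hook, or $n-\max(\lambda_1,\lambda^\top_1)\leq d$ & yes\\
$\chi_q^\lambda$ & $n-\lambda_1-\lambda_1^\top+1\geq n^{1/d}$
 & no, unless $\NP=\PP$\\
\hline
\end{tabular}
\end{center}
\medskip

The equality $\NP=\PP$ would imply $\NP=\coNP$ and collapse the polynomial
hierarchy to its first level. The positive entries are elementary, since in
those cases the character can be computed in polynomial time. The negative
entries are Theorem~\ref{t:families}. They include the character
$\epsilon_q^{(1^n)}$ of the regular representation, although at $q=1$ this
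character vanishes at every $w\neq e$.

Behind the table are two unconditional statements. Theorem~\ref{t:exact} says
that every difference of two $\sP$ functions is exactly a coefficient of
$\epsilon_q^\lambda(T_w)$, for a two-row shape $\lambda$ and a permutation $w$
which can be found in polynomial time. Theorem~\ref{t:isolate} produces $w$
and $k$ such that $[q^k]\chi_q^\mu(T_w)$ is a known positive multiple of the
given difference for one shape $\mu$, and is zero for all other shapes. It is
the second statement which allows us to treat all of the families at once.

The closest earlier result is that of Ikenmeyer, Pak and Panova~\cite{IPP},
who showed that $|\chi^\lambda(w)|$ is not in $\sP$ unless the polynomial
hierarchy collapses to its second level. In their theorem the shape is part of
the input. The theorem does not exclude (\ref{eq:ideal}) for $\chi_q^\lambda$,
because the cancellation at $q=1$ might occur only between different powers of
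$q$, and its analog for $\epsilon^\lambda$ fails by the coloring rule above.
Hardness results for evaluations of the Jones polynomial~\cite{JVW},
\cite{Kup} concern arbitrary links, whereas here we may use only reduced
expressions. Our classification by families of shapes is modeled on
Curticapean's dichotomy for immanants~\cite{Cur}.

In Section~\ref{s:prelim} we collect facts about braids and counting classes.
In Section~\ref{s:braids} we encode a signed count in one coefficient of a
two-row character at a braid. In Section~\ref{s:natural} we use a root of the
full twist to replace the braid by a permutation. The main theorems are proved
in Section~\ref{s:main}. In Section~\ref{s:probs} we state the questions which
our method does not settle.

\section{Braids, characters and counting classes}\label{s:prelim}

\subsection{The braid group and the full twist}

Let $B_n$ be the braid group, with generators $\sigma_1,\dotsc,\sigma_{n-1}$.
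We evaluate characters at braids by means of the map
$\sigma_i\mapsto T_{s_i}$. A {\em positive word} is a word in the generators
which uses no inverses. Permutations are composed as functions. A reduced
expression for $w\in\sn$ defines a braid $\bw$ which maps to $T_w$. We have
\begin{equation}\label{eq:conj}
\bw\,\sigma_a\,\bw^{-1}=\sigma_{w(a)}\qquad\text{if $w(a+1)=w(a)+1$},
\end{equation}
because in this case $ws_a=s_{w(a)}w$ has length $\ell(w)+1$. For an interval
$I\subseteq[1,n]$, let $\Delta_I$ be the braid of the permutation which
reverses $I$, and write $\Delta_j=\Delta_{[1,j]}$. The {\em full twist}
$\Delta_n^2$ is central in $B_n$.

Over $\mathbb C(q)$ the Hecke algebra is split semisimple. Let $V_\mu$ be the
simple module with character $\chi_q^\mu$. Define
\begin{equation*}
t(\mu)=\binom{|\mu|}2+\sum_{(i,j)\in\mu}(j-i),
\end{equation*}
where $(i,j)$ is the box in row $i$ and column $j$. On partitions of $n$, the
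function $t$ is strictly increasing for the dominance order $\trianglelefteq$,
since moving a box to an earlier row increases $j-i$. We use the following
standard facts. (See \cite[Ch.\,8--10]{GP}.)

\begin{enumerate}
\item[(H1)] The full twist $\Delta_n^2$ acts on $V_\mu$ as the scalar
$q^{t(\mu)}$.
\item[(H2)] The multiplicity of $V_{\nu^1}\otimes\cdots\otimes V_{\nu^p}$ in
the restriction of $V_\mu$ to the corresponding Young subalgebra is the
coefficient of the Schur function $s_\mu$ in $s_{\nu^1}\cdots s_{\nu^p}$. In
particular it is zero unless $\nu^i\subseteq\mu$ for all $i$ and
$\mu\trianglelefteq\nu^1+\cdots+\nu^p$, and it is $1$ if
$\mu=\nu^1+\cdots+\nu^p$. Here partitions are added row by row.
\item[(H3)] We have
$\chi_q^{\mu^\top}(T_w)=(-q)^{\ell(w)}\chi_{1/q}^\mu(T_w)$.
\end{enumerate}

We also need a crude bound on exponents.

\begin{lem}\label{l:bound}
Let $\beta$ be a word of length $L$ in the generators of $B_n$ and their
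inverses. If an element of $\mathbb C(q)$ is a sum of eigenvalues of $\beta$
on $V_\mu$, then it is a Laurent polynomial with exponents in $[-L,L]$.
\end{lem}

\begin{proof}
The matrix of left multiplication by $T_{s_i}^{\pm1}$ in the natural basis has
entries in the $\mathbb Z$-span of $q^{-1},1,q$. So if $\zeta$ is an
eigenvalue of $\beta$ on the regular representation, which contains $V_\mu$,
then $q^L\zeta$ is integral over $\mathbb C[q]$ and $q^{-L}\zeta$ is integral
over $\mathbb C[q^{-1}]$. The same holds for a sum of eigenvalues. Both rings
are integrally closed in $\mathbb C(q)$.
\end{proof}

\subsection{Signed counting}

A function of a binary string $\xi$ belongs to $\sP$ if it counts the strings
of some length polynomial in $|\xi|$ which are accepted by a polynomial-time
verifier. The class $\GapP$ consists of the differences of two $\sP$
functions, and is closed under sums, differences and products~\cite{FFK}. The
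classes $\CeP$ and $\PP$ consist of the sets $\{\xi\,|\,F(\xi)=0\}$ and
$\{\xi\,|\,F(\xi)>0\}$, respectively, for $F\in\GapP$. The class $\NP$
consists of the sets $\{\xi\,|\,F(\xi)>0\}$ for $F\in\sP$.

\begin{prop}\label{p:gap}
The coefficients $[q^k]\eta_q^\lambda(T_w)$, $[q^k]\epsilon_q^\lambda(T_w)$
and $[q^k]\chi_q^\lambda(T_w)$ are $\GapP$ functions of $(\lambda,w,k)$.
\end{prop}

\begin{proof}
The module with character $\eta_q^\lambda$ has a basis consisting of the words
$a=a_1\cdots a_n$ of content $\lambda$. The action is
\begin{equation}\label{eq:words}
T_{s_i}a=\begin{cases}
q\,a&\text{if $a_i=a_{i+1}$},\\
s_ia&\text{if $a_i<a_{i+1}$},\\
q\,s_ia+q\,a-a&\text{if $a_i>a_{i+1}$},
\end{cases}
\end{equation}
where $s_i$ exchanges the letters in positions $i$ and $i+1$. Expanding the
trace along a reduced expression for $w$ writes $[q^k]\eta_q^\lambda(T_w)$ as
a signed count of closed walks of length $\ell(w)$. For $\epsilon_q^\lambda$
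apply (H3). If $\lambda$ has $p$ parts, then the Jacobi--Trudi identity gives
\begin{equation}\label{eq:jt}
\chi_q^\lambda=\sum_{y\in\mfs p}(-1)^{\ell(y)}\,
\eta_q^{(\lambda_1-1+y(1),\dotsc,\lambda_p-p+y(p))},
\end{equation}
where a term with a negative entry is zero. This is again a signed count.
\end{proof}

To prove a converse we put $\GapP$ functions in a quadratic normal form. The
penalty used for a gate below is the standard one, due to
Rosenberg~\cite{Ros}. For a $0$-$1$ vector $x$, write $|x|$ for the sum of its
entries.

\begin{lem}\label{l:quadratic}
Let $F\in\GapP$. From $\xi$ one can compute in polynomial time an integer
$r\geq1$ and a polynomial
\begin{equation}\label{eq:Q}
Q(x_1,\dotsc,x_{2r})=b_0+\sum_ib_ix_i+\sum_{i<j}b_{i,j}x_ix_j
\end{equation}
with integer coefficients of polynomially bounded absolute value, such that
every zero $x\in\{0,1\}^{2r}$ of $Q$ satisfies $|x|=r$, and
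\begin{equation*}
F(\xi)=\sum_{\substack{x\in\{0,1\}^{2r}\\Q(x)=0}}(-1)^{x_1}.
\end{equation*}
\end{lem}

\begin{proof}
Write $F=F_0-F_1$ with $F_0,F_1\in\sP$, and pad the witnesses with zeros to a
common length. Build a circuit of NAND gates which reads a bit $x_1$ and a
witness, and runs the verifier for $F_{x_1}(\xi)$. Then $F(\xi)$ is the sum of
$(-1)^{x_1}$ over the accepted inputs. Let $x_1,\dotsc,x_r$ be variables for
the inputs and the gates. For a gate $z$ with inputs $x,y$, the expression
\begin{equation*}
xy+(3-2x-2y)(1-z)
\end{equation*}
is nonnegative at $0$-$1$ arguments, and vanishes exactly when $z=1-xy$. Add
these expressions for all gates, the expression $1-z$ for the output gate $z$,
and $(x_i+x_{r+i}-1)^2$ for $i=1,\dotsc,r$. Let $Q$ be the result, with each
$x_i^2$ replaced by $x_i$. Its $0$-$1$ zeros correspond bijectively to the
accepted inputs, and satisfy $x_{r+i}=1-x_i$.
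\end{proof}

\section{Evaluation of two-row characters at cabled braids}\label{s:braids}

Fix $p\geq2$ and let $N=2p+1$. Divide $[1,N]$ into the blocks
\begin{equation*}
I_1=[1,3],\qquad I_i=[2i,2i+1]\quad\text{for $i=2,\dotsc,p$},
\end{equation*}
and let $n_i=|I_i|$. Let $H_I\subseteq H_N(q)$ be the Young subalgebra of these
blocks. Each block will hold one bit: for $x\in\{0,1\}^p$ define the simple
$H_I$-module
\begin{equation*}
W_x=V_{(n_1-x_1,x_1)}\otimes\cdots\otimes V_{(n_p-x_p,x_p)}.
\end{equation*}
By (H2), for $0\leq r\leq p$ the restriction of $V_{(N-r,r)}$ to $H_I$ has the
form
\begin{equation}\label{eq:restrict}
V_{(N-r,r)}=\bigoplus_{|x|\leq r}W_x\otimes U_x,\qquad
\dim U_x=1\text{ if $|x|=r$}.
\end{equation}

We will use two kinds of braids, which produce the linear and the quadratic
terms of (\ref{eq:Q}). The first kind acts within a block. Define
\begin{equation*}
z_1=(\sigma_1\sigma_2)^2,\qquad z_i=\sigma_{2i}^2\quad
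\text{for $i=2,\dotsc,p$}.
\end{equation*}
The first block has three strands in order to supply a sign.

\begin{lem}\label{l:linear}
Let $a_1,\dotsc,a_p$ be integers, with $a_1$ not divisible by $3$. Then the
trace of $z_1^{a_1}\cdots z_p^{a_p}$ on $W_x$ is
\begin{equation*}
(-1)^{x_1}\prod_{i=1}^pq^{2a_i(n_i-1-x_i)}.
\end{equation*}
\end{lem}

\begin{proof}
For $i\geq2$ the braid $z_i$ acts as $q^2$ on $V_{(2)}$ and as $1$ on
$V_{(1,1)}$. The braid $\sigma_1\sigma_2$ acts as $q^2$ on $V_{(3)}$. On
$V_{(2,1)}$ it has trace $-q$ and determinant $q^2$, so its eigenvalues are
$q\omega$ and $q\omega^{-1}$ for a primitive cube root of unity $\omega$. Hence
$z_1^{a_1}$ has trace $-q^{2a_1}$ on $V_{(2,1)}$.
\end{proof}

The second kind winds one block around another. For $i<j$, let $y$ be the
permutation which moves the block $I_j$ to the place just after $I_i$,
preserving the order of the other blocks and the order within each block. Put
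$J=y(I_j)$ and define
\begin{equation*}
A_{i,j}=\by^{-1}\,\Delta_{I_i\cup J}^2\,\Delta_{I_i}^{-2}\,\Delta_J^{-2}\,\by.
\end{equation*}

\begin{lem}\label{l:clasp}
The braid $A_{i,j}$ commutes with $H_I$. If $|x|=r$, then it acts on the
summand $W_x\otimes U_x$ of (\ref{eq:restrict}) as the scalar
\begin{equation*}
q^{2n_in_j-n_jx_i-n_ix_j+2x_ix_j}.
\end{equation*}
\end{lem}

\begin{proof}
By (\ref{eq:conj}), conjugation by $\by$ carries the generators of each block
to those of the translated block. We may therefore argue with the rearranged
blocks, in which $I_i$ and $J$ are adjacent. Each of the three full twists
commutes with the generators of all of these blocks, which proves the first
claim.

Write $\nu^l=(n_l-x_l,x_l)$, so that $\sum_l\nu^l=(N-r,r)$. Restrict
$V_{(N-r,r)}$ first to the Young subalgebra in which $I_i$ and $J$ are merged.
Consider the simple summand which contains the unique copy of the rearranged
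module $W_x$, and let $\rho$ be its shape on $I_i\cup J$. Two applications of
(H2) give
\begin{equation*}
\rho\trianglelefteq\nu^i+\nu^j,\qquad
(N-r,r)\trianglelefteq\rho+\sum_{l\neq i,j}\nu^l.
\end{equation*}
The second relation says $\nu^i+\nu^j\trianglelefteq\rho$, so
$\rho=\nu^i+\nu^j$. By (H1), $A_{i,j}$ acts as the power of $q$ with exponent
\begin{equation*}
t(\nu^i+\nu^j)-t(\nu^i)-t(\nu^j)=n_in_j+(n_i-x_i)(n_j-x_j)+x_ix_j.\qedhere
\end{equation*}
\end{proof}

For example, let $p=2$ and $r=1$. The braid $A_{1,2}$ acts as $q^{10}$ on the
summand $x=(1,0)$ and as $q^9$ on the summand $x=(0,1)$. On the remaining
summand $x=(0,0)$ it acts as $q^7$, by (H1). Thus
\begin{equation*}
\chi_q^{(4,1)}(A_{1,2}\,z_1z_2)=-q^{10}q^4+q^9q^4+q^7q^6=2q^{13}-q^{14}.
\end{equation*}
In general we have no simple formula for the summands with $|x|<r$. We will
instead move them to degrees which do not concern us.

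\begin{prop}\label{p:braid}
Let $F\in\GapP$. From $\xi$ one can compute in polynomial time integers
$r\geq1$ and $k_0$, and a positive word $\beta$ of even length in the
generators of $B_N$, $N=4r+1$, such that for $j=0,\dotsc,2r$ we have
\begin{equation}\label{eq:braid}
[q^{k_0}]\chi_q^{(N-j,j)}(\beta)=\begin{cases}
F(\xi)&\text{if $j=r$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
\end{prop}

\begin{proof}
Take $r$ and $Q$ from Lemma~\ref{l:quadratic}, let $p=2r$, and put
$b_{j,i}=b_{i,j}$. Define
\begin{equation*}
P=\prod_{i<j}A_{i,j}^{6b_{i,j}},\qquad
\alpha_i=-6b_i-3\sum_{j\neq i}b_{i,j}n_j,
\end{equation*}
with the product taken in any order. Write $P$ as a word of polynomial length
$L$, and set
\begin{equation*}
C=L+2\sum_i|\alpha_i|+12\sum_{i<j}|b_{i,j}|n_in_j+12|b_0|,\qquad
K=3C+1,\qquad a_i=K+\alpha_i.
\end{equation*}
Then $a_1\equiv1\pmod3$. Let $\beta'=P\,z_1^{a_1}\cdots z_p^{a_p}$.

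Since $P$ commutes with $H_I$, it acts on $W_x\otimes U_x$ as $1\otimes P_x$
for some operator $P_x$. By Lemma~\ref{l:linear} we have
\begin{equation}\label{eq:statesum}
\chi_q^{(N-r,r)}(\beta')=\sum_{|x|\leq r}(-1)^{x_1}\tr(P_x)
\prod_iq^{2a_i(n_i-1-x_i)}.
\end{equation}
Define
\begin{equation*}
k_1=12\sum_{i<j}b_{i,j}n_in_j+2\sum_ia_i(n_i-1)-2Kr-12b_0.
\end{equation*}
Suppose that $|x|=r$. By Lemma~\ref{l:clasp}, the term of (\ref{eq:statesum})
indexed by $x$ is a signed power of $q$. In its exponent the coefficient of
$x_ix_j$ is $12b_{i,j}$, and that of $x_i$ is
\begin{equation*}
-6\sum_{j\neq i}b_{i,j}n_j-2a_i=12b_i-2K.
\end{equation*}
So this term is $(-1)^{x_1}q^{k_1+12Q(x)}$. Suppose instead that $|x|<r$. By
Lemma~\ref{l:bound}, $\tr(P_x)$ is a Laurent polynomial whose exponents $e$
satisfy $|e|\leq L$. Each exponent of the term indexed by $x$ then exceeds
$k_1$ by
\begin{equation*}
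2K(r-|x|)+e-2\sum_i\alpha_ix_i-12\sum_{i<j}b_{i,j}n_in_j+12b_0\geq2K-C>0.
\end{equation*}
It follows from Lemma~\ref{l:quadratic} that
$[q^{k_1}]\chi_q^{(N-r,r)}(\beta')=F(\xi)$.

Now let $L'$ be the length of the word $\beta'$, and define
\begin{equation*}
K'=L'+|k_1|+1,\qquad\beta=\Delta_N^{2K'}\beta',\qquad
k_0=k_1+K'\,t(N-r,r).
\end{equation*}
By (H1), the left-hand side of (\ref{eq:braid}) is the coefficient of
$\chi_q^{(N-j,j)}(\beta')$ in degree
\begin{equation*}
k_1+K'\big(t(N-r,r)-t(N-j,j)\big).
\end{equation*}
For $j=r$ this coefficient is $F(\xi)$. For $j\neq r$ the two shapes are
comparable in dominance order, so the two values of $t$ differ. The degree
then lies outside $[-L',L']$, and the coefficient is zero by
Lemma~\ref{l:bound}.

Finally, the longest permutation has a reduced expression ending in any given
generator, so each braid $\Delta_N^2\sigma_i^{-1}$ has an explicit positive
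word. Since $\Delta_N^2$ is central and $K'\geq L'$, we obtain a positive word
for $\beta$. Its length is even because $A_{i,j}$, $z_i$ and $\Delta_N^2$ have
even exponent sums. All integers in the construction are polynomially bounded.
\end{proof}

\section{From braids to the natural basis}\label{s:natural}

The word $\beta$ in Proposition~\ref{p:braid} is far from reduced. We will
make it reduced by placing its letters in different blocks of strands, and
then permuting the blocks cyclically. A similar device is used in
Deligne--Lusztig theory to replace a sequence of elements of a Weyl group $W$
by one element of a power of $W$. (See \cite{DMR}.)

Fix $N\geq2$ and $m\geq2$, and let $n=mN$. In this section the {\em blocks}
are the $m$ consecutive intervals of length $N$ in $[1,n]$, and $B_N$ and
$H_N(q)$ act on the first block. Define
\begin{equation*}
\delta=(\sigma_1\sigma_2\cdots\sigma_{n-1})^N,
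\end{equation*}
and let $u\in\sn$ be the permutation with $u(a)\equiv a+N\pmod n$. By
(\ref{eq:conj}), conjugation by $\bu$ carries the generators of each block to
those of the next, cyclically. The following identities are well known.

\begin{lem}\label{l:root}
We have $\delta=\Delta_N^2\,\bu$ and $\delta^m=\Delta_n^2$.
\end{lem}

\begin{proof}
Let $c=\sigma_1\cdots\sigma_{n-1}$. For $1\leq j\leq n$, the braid of the
permutation $a\mapsto a+j\pmod n$ is
\begin{equation*}
\bu_j=(\sigma_j\cdots\sigma_{n-1})(\sigma_{j-1}\cdots\sigma_{n-2})\cdots
(\sigma_1\cdots\sigma_{n-j}),
\end{equation*}
with $\bu_n=1$. We claim that $c^j=\Delta_j^2\bu_j$, which is clear for $j=1$.
For $j<n$, move the last letter of each factor of $\bu_j$ to the right, and
then apply (\ref{eq:conj}). This gives
\begin{equation*}
(\sigma_{j+1}\cdots\sigma_{n-1})\,\bu_j
=\bu_{j+1}\,\sigma_{n-1}\cdots\sigma_{n-j}
=\sigma_j\cdots\sigma_1\,\bu_{j+1}.
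\end{equation*}
Since $\sigma_{j+1}\cdots\sigma_{n-1}$ commutes with $\Delta_j$, we obtain
\begin{equation*}
c\,\Delta_j^2\bu_j=(\sigma_1\cdots\sigma_j\Delta_j)
(\Delta_j\sigma_j\cdots\sigma_1)\,\bu_{j+1}=\Delta_{j+1}^2\bu_{j+1}.
\end{equation*}
The claim follows by induction. Now take $j=N$ and $j=n$.
\end{proof}

\begin{prop}\label{p:unroll}
Let $\beta$ be a positive word of length $\ell$ in the generators of $B_N$,
and let $m\geq\ell+2$. Then one can compute in time polynomial in $n$ a
permutation $w\in\sn$ of length $\ell+N(n-1)$ such that $\bw$ is conjugate to
$\beta\delta$ in $B_n$.
\end{prop}

\begin{proof}
Write $\beta\Delta_N^2=g_{m-1}\cdots g_1g_0$, where each $g_j$ is a letter of
$\beta$, the braid $\Delta_N$, or the identity. Thus each $g_j$ is the braid
of a permutation in $\mfs N$, and $\beta\delta=g_{m-1}\cdots g_0\bu$. For
$g\in B_N$ and $0\leq j<m$, let $g^{[j]}=\bu^jg\bu^{-j}$ be the copy of $g$ on
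block $j+1$.

Suppose that $j\leq m-2$, that $g\in B_N$, and that $h$ is a product of braids
on blocks $1,\dotsc,j+1$. Then $g^{[j]}h\bu$ is conjugate to
\begin{equation*}
h\,\bu\,g^{[j]}=h\,g^{[j+1]}\bu=g^{[j+1]}h\,\bu.
\end{equation*}
Applying this with $g=g_{m-1}\cdots g_{j+1}$ for $j=0,\dotsc,m-2$, we find
that $\beta\delta$ is conjugate to
\begin{equation}\label{eq:unrolled}
g_{m-1}^{[m-1]}\cdots g_1^{[1]}g_0^{[0]}\,\bu.
\end{equation}
The first $m$ factors lie on distinct blocks, so their product is the braid of
a permutation $v$ which preserves each block. Since $u^{-1}$ is increasing on
each block, we have $\ell(vu)=\ell(v)+\ell(u)$. Hence (\ref{eq:unrolled}) is
the braid of $w=vu$. The length of $w$ is the exponent sum of $\beta\delta$.
\end{proof}

Characters at $\beta\delta$ are given by a cabling formula which goes back to
Jones~\cite{Jones} and Rosso and Jones~\cite{RJ}. (See also \cite{LZ}.) We
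prove the form that we need. For $\mu\vdash n$, the function
$v\mapsto\chi^\mu(vu)$ is a class function on $\mfs N$, because the cycle
lengths of $vu$ are those of $v$ multiplied by $m$. Define numbers
$c_{\mu,\nu}$ by
\begin{equation}\label{eq:cdef}
\chi^\mu(vu)=\sum_{\nu\vdash N}c_{\mu,\nu}\,\chi^\nu(v)\qquad
\text{for all $v\in\mfs N$}.
\end{equation}

\begin{prop}\label{p:cable}
For all $\mu\vdash n$ and $h\in H_N(q)$ we have
\begin{equation}\label{eq:cable}
\chi_q^\mu(h\delta)=q^{t(\mu)/m}\sum_{\nu\vdash N}c_{\mu,\nu}\,\chi_q^\nu(h).
\end{equation}
If $\mu=(n-j,j)$, then the sum is $\eta_q^{(N-i,i)}(h)$ when $j=mi$, and is
zero when $j\not\equiv0,1\pmod m$.
\end{prop}

\begin{proof}
Extend scalars to $\mathbb C(q^{1/m})$, and take traces on $V_\mu$. By (H1)
and Lemma~\ref{l:root}, the operator $\rho=q^{-t(\mu)/m}\delta$ satisfies
$\rho^m=1$. For $h\in H_N(q)$ write $h^{(j)}=\delta^jh\delta^{-j}$. By
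Lemma~\ref{l:root}, this is the copy of $h$ on block $j+1$ when $0\leq j<m$,
and $h^{(m)}=h$. For $g,h\in H_N(q)$ we therefore have
\begin{equation*}
\tr(hg\rho)=\tr(gh^{(1)}\rho)=\tr(h^{(1)}g\rho)=\tr(gh^{(2)}\rho)=\cdots
=\tr(gh^{(m)}\rho)=\tr(gh\rho).
\end{equation*}
Thus $h\mapsto\tr(h\rho)$ is a trace, and equals $\sum_\nu c'_\nu\chi_q^\nu$
for some $c'_\nu\in\mathbb C(q^{1/m})$.

Let $e$ be a primitive idempotent belonging to $V_\nu$, so that
$c'_\nu=\tr(e\rho)$. Put $E_j=e^{(0)}\cdots e^{(j)}$. For $j\leq m-2$ we have
\begin{equation*}
\tr(E_j\rho)=\tr(e^{(j)}E_j\rho)=\tr(E_j\rho\,e^{(j)})=\tr(E_{j+1}\rho).
\end{equation*}
Hence $c'_\nu=\tr(E_{m-1}\rho)$. The idempotent $E_{m-1}$ commutes with
$\rho$, so $c'_\nu$ is a sum of roots of unity, and does not depend on $q$.
Taking $h=T_v$ and then $q^{1/m}=1$, we see from (\ref{eq:cdef}) that
$c'_\nu=c_{\mu,\nu}$.

For the last statement, recall that $\chi^{(n-j,j)}(vu)$ is the number of
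$j$-element sets fixed by $vu$ minus the number of $(j-1)$-element sets fixed
by $vu$. A fixed set is a union of cycles. So its size is a multiple of $m$,
and the number of fixed sets of size $mi$ is $\eta^{(N-i,i)}(v)$.
\end{proof}

To illustrate, let $N=m=2$ and let $\beta$ be the empty word. Then
$g_0=g_1=\sigma_1$, and Proposition~\ref{p:unroll} gives $w=4321$. Since
$t(2,2)=6$, Proposition~\ref{p:cable} gives
$\chi_q^{(2,2)}(T_{4321})=q^3\eta_q^{(1,1)}(1)=2q^3$.

The feature of (\ref{eq:cable}) which matters for us is the following. If $w$
is obtained from a word $\beta$ of length $\ell$ as in
Proposition~\ref{p:unroll}, then by Lemma~\ref{l:bound} we have
\begin{equation}\label{eq:window}
[q^k]\chi_q^\mu(T_w)=0\qquad\text{whenever $|k-t(\mu)/m|>\ell$}.
\end{equation}
The width of this range of exponents does not depend on $N$ or $m$. By
enlarging $N$ and $m$ we will be able to separate the range of one shape from
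all the others.

\section{Evaluation of characters at the natural basis}\label{s:main}

We begin with the converse of Proposition~\ref{p:gap}.

\begin{thm}\label{t:exact}
Let $F\in\GapP$. From $\xi$ one can compute in polynomial time a two-row
partition $\lambda\vdash n$, a permutation $w\in\sn$ and an integer $k$ such
that
\begin{equation*}
[q^k]\epsilon_q^\lambda(T_w)=[q^k]\chi_q^{\lambda^\top}(T_w)=F(\xi).
\end{equation*}
\end{thm}

\begin{proof}
Take $r$, $N$, $k_0$, $\beta$ from Proposition~\ref{p:braid}, and let $\ell$
be the length of $\beta$. Let $m$ be the least odd integer with
$m\geq\ell+|k_0|+2$, and take $w\in\sn$, $n=mN$, from
Proposition~\ref{p:unroll}. Since $\ell$ is even and $n$ is odd, $\ell(w)$ is
even. Put
\begin{equation*}
\lambda=(n-mr,mr),\qquad k'=t(\lambda)/m+k_0.
\end{equation*}
By Proposition~\ref{p:cable} the polynomial $\chi_q^\lambda(\delta)$ equals
$\binom Nrq^{t(\lambda)/m}$, so $k'$ is an integer. The same proposition gives
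\begin{equation*}
\chi_q^\lambda(T_w)=q^{t(\lambda)/m}\,\eta_q^{(N-r,r)}(\beta)
=q^{t(\lambda)/m}\sum_{j=0}^r\chi_q^{(N-j,j)}(\beta),
\end{equation*}
and therefore $[q^{k'}]\chi_q^\lambda(T_w)=F(\xi)$ by (\ref{eq:braid}).

Next consider $\eta_q^\lambda=\sum_{j\leq mr}\chi_q^{(n-j,j)}$. By
Proposition~\ref{p:cable}, the terms with $mr-m+1<j<mr$ vanish at $T_w$. For
$j\leq mr-m+1$ we have
\begin{equation*}
t(n-j,j)-t(\lambda)=\sum_{i=j}^{mr-1}(n-2i)\geq(m-1)m,
\end{equation*}
because each summand exceeds $m(N-2r)\geq m$. Thus
$t(n-j,j)/m-k'\geq m-1-k_0>\ell$, and by (\ref{eq:window}) these terms
contribute nothing in degree $k'$. It follows that
$[q^{k'}]\eta_q^\lambda(T_w)=F(\xi)$. By (H3) and (\ref{eq:kostka}), the
integer $k=\ell(w)-k'$ has the required property.
\end{proof}

To reach other shapes we look for a partition at which $t$ is far from all of
its other values.

\begin{lem}\label{l:isolated}
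Let $b\geq3$, $n=b^2$ and $\kappa=(n-b,b)$. Then every partition
$\mu\neq\kappa$ of $n$ satisfies $|t(\mu)-t(\kappa)|\geq b$.
\end{lem}

\begin{proof}
We use the monotonicity of $t$. If $\mu_1<n-b$, then
$\mu\trianglelefteq(n-b-1,b+1)$, and so $t(\kappa)-t(\mu)\geq n-2b\geq b$. If
$\mu_1=n-b$, then $\mu\trianglelefteq(n-b,b-1,1)$, and so
$t(\kappa)-t(\mu)\geq b$. If $\mu_1>n-b$, then
$\mu\trianglerighteq(n-b+1,1^{b-1})$, and so
\begin{equation*}
t(\mu)-t(\kappa)\geq\binom{n-b+1}2-\binom b2
-\bigg(\binom{n-b}2+\binom b2-b\bigg)=n-b^2+b=b.\qedhere
\end{equation*}
\end{proof}

\begin{thm}\label{t:isolate}
Let $F\in\GapP$. From $\xi$ one can compute in polynomial time integers
$m\geq2$, $k$ and $D>0$, and a permutation $w\in\sn$, $n=m^4$, with the
following property. For $\kappa=(m^4-m^2,m^2)$ and all $\mu\vdash n$ we have
\begin{equation*}
[q^k]\chi_q^\mu(T_w)=[q^{\ell(w)-k}]\chi_q^{\mu^\top}(T_w)=\begin{cases}
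D\,F(\xi)&\text{if $\mu=\kappa$},\\
0&\text{otherwise}.
\end{cases}
\end{equation*}
\end{thm}

\begin{proof}
Take $r$, $k_0$, $\beta$ from Proposition~\ref{p:braid}. Let $N_0=4r+1$, let
$\ell$ be the length of $\beta$, and set
\begin{equation*}
m=\ell+|k_0|+N_0,\qquad N=m^3.
\end{equation*}
Regard $\beta$ as a word in the generators of $B_N$, and take $w\in\sn$ from
Proposition~\ref{p:unroll}. Its length $\ell+m^3(m^4-1)$ is even, so the first
equality holds for every $k$ by (H3). Put $k=t(\kappa)/m+k_0$, which is an
integer as in the proof of Theorem~\ref{t:exact}.

If $\mu\neq\kappa$, then Lemma~\ref{l:isolated} with $b=m^2$ gives
$|k-t(\mu)/m|\geq m-|k_0|>\ell$. So $[q^k]\chi_q^\mu(T_w)=0$ by
(\ref{eq:window}).

For $\mu=\kappa$, Proposition~\ref{p:cable} gives
$[q^k]\chi_q^\kappa(T_w)=[q^{k_0}]\eta_q^{(N-m,m)}(\beta)$. In the module
(\ref{eq:words}), $\beta$ acts only on the first $N_0$ letters of a word.
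Grouping the words by their remaining letters, we obtain
\begin{equation*}
\eta_q^{(N-m,m)}(\beta)=\sum_{i=0}^{N_0}\binom{N-N_0}{m-i}
\sum_{j=0}^{\min(i,N_0-i)}\chi_q^{(N_0-j,j)}(\beta).
\end{equation*}
By (\ref{eq:braid}), the coefficient of $q^{k_0}$ is $D\,F(\xi)$, where
\begin{equation*}
D=\sum_{i=r}^{N_0-r}\binom{N-N_0}{m-i}.
\end{equation*}
This number is positive because $N_0\leq m\leq N-N_0$.
\end{proof}

Thus any character whose restriction to $H_n(q)$ contains $\chi_q^\kappa$ or
$\chi_q^{\kappa^\top}$ has a positive multiple of $F(\xi)$ among its
coefficients at $T_w$. We can now answer the question of \cite{KLS}.

\begin{thm}\label{t:families}
Fix a positive integer $d$, and for each $p\geq1$ let $\lambda=\lambda(p)$ be
a partition of $p$ which is computable in time polynomial in $p$. Suppose that
the characters $\theta_q^p$ of $H_p(q)$ are given in one of the following ways.
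\begin{enumerate}
\item[(i)] $\theta_q^p=\epsilon_q^\lambda$ for all $p$, or
$\theta_q^p=\eta_q^\lambda$ for all $p$, and for large $p$ the shape $\lambda$
has at least $p^{1/d}$ boxes outside its first row.
\item[(ii)] $\theta_q^p=\chi_q^\lambda$ for all $p$, and for large $p$ the
shape $\lambda$ has at least $p^{1/d}$ boxes outside its first row and first
column.
\end{enumerate}
Then, given $w\in\mfs p$ and $k$, it is $\CeP$-complete to decide whether
$[q^k]\theta_q^p(T_w)=0$, and $\PP$-complete to decide whether
$[q^k]\theta_q^p(T_w)>0$, under many-one reductions. If the characters
$\theta_q^p$ have a cancellation-free formula, then $\NP=\coNP=\PP$.
\end{thm}

\begin{proof}
The two decision problems belong to $\CeP$ and $\PP$ by
Proposition~\ref{p:gap}. Let $F\in\GapP$, and compute $m$, $n$, $\kappa$, $w$,
$k$, $D$ from $\xi$ by Theorem~\ref{t:isolate}. Choose $p\geq n^{2d}$,
polynomially bounded and large enough for the hypothesis on $\lambda$ to hold.
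Regard $w$ as an element of $\mfs p$. Then
\begin{equation*}
\theta_q^p(T_w)=\sum_{\mu\vdash n}e_\mu\,\chi_q^\mu(T_w),
\end{equation*}
where $e_\mu$ is the multiplicity of $\chi_q^\mu$ in the restriction of
$\theta_q^p$ to $H_n(q)$. So
\begin{equation}\label{eq:two}
[q^k]\theta_q^p(T_w)=e_\kappa\,D\,F(\xi),\qquad
[q^{\ell(w)-k}]\theta_q^p(T_w)=e_{\kappa^\top}D\,F(\xi).
\end{equation}

We claim that one of $e_\kappa$, $e_{\kappa^\top}$ is positive, and that we
can select it in polynomial time. For $\eta_q^\lambda$, the multiplicity
$e_\kappa$ counts the pairs consisting of a semistandard tableau of content
$\lambda$ and some shape $\nu\supseteq\kappa$, and a standard tableau of shape
$\nu/\kappa$. In case (i) we have $p-\lambda_1\geq m^2$, so the shape
$\nu=(p-m^2,m^2)$ dominates $\lambda$ and contains $\kappa$. Hence
$e_\kappa>0$. For $\epsilon_q^\lambda$, the same pairs are counted by
$e_{\kappa^\top}$. In case (ii), $e_\mu$ counts the standard tableaux of shape
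$\lambda/\mu$. The hypothesis gives
$(\lambda_2-1)(\lambda_2^\top-1)\geq n^2$, so $\lambda_2>n$ or
$\lambda_2^\top>n$. Accordingly $\lambda$ contains $\kappa$ or $\kappa^\top$.
This proves the claim.

By (\ref{eq:two}), we can therefore specify in polynomial time a coefficient
of $\theta_q^p(T_w)$ which equals $M_F(\xi)F(\xi)$, where $M_F$ is a strictly
positive function. This proves both completeness statements. The tableau
descriptions above also show that $M_F\in\sP$.

Now assume that there is a cancellation-free formula. Then $M_F|F|\in\sP$ for
every $F\in\GapP$. We finish with a closure argument of the kind used in
\cite{OH}. Let $X=\{\xi\,|\,F(\xi)>0\}$ be any set in $\PP$. The function
\begin{equation*}
G=M_{F-1}\cdot M_F|F|-M_F\cdot M_{F-1}|F-1|+M_FM_{F-1}
\end{equation*}
belongs to $\GapP$. Since $|F|-|F-1|+1$ equals $2$ on $X$ and $0$ elsewhere,
$G$ is nonzero exactly on $X$. So is the $\sP$ function $M_G|G|$, and thus
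$X\in\NP$. Hence $\NP=\PP$. Since $\PP$ is closed under complementation, we
have $\NP=\coNP$ as well.
\end{proof}

A formula valid for all shapes would apply in particular to the shapes
$\lambda(p)=(\lceil p/2\rceil,\lfloor p/2\rfloor)$, which satisfy both (i) and
(ii). So unless $\NP=\PP$, neither the induced sign characters nor the
irreducible characters have a cancellation-free formula. The following
elementary observation shows that the growth conditions in
Theorem~\ref{t:families} cannot be omitted.

\begin{prop}\label{p:easy}
Fix $d$, and let $\lambda\vdash n$ and $w\in\sn$. If $n-\lambda_1\leq d$, then
$\eta_q^\lambda(T_w)$, $\epsilon_q^\lambda(T_w)$, $\chi_q^\lambda(T_w)$ and
$\chi_q^{\lambda^\top}(T_w)$ can be computed in time polynomial in $n$. The
same holds for $\chi_q^\lambda(T_w)$ if $\lambda$ is a hook. In particular the
absolute values of their coefficients belong to $\sP$.
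\end{prop}

\begin{proof}
If $n-\lambda_1\leq d$, then the module (\ref{eq:words}) has dimension at most
$n^d$, and we may multiply the matrices of the generators. The same is true
for each of the at most $(d+1)!$ terms of (\ref{eq:jt}). The other two
characters are obtained from (H3).

For hooks we use exterior powers of the Burau representation, as in
\cite{Jones}. Let $Y_w$ be the matrix of $T_w$ on the $n$-dimensional module
with character $\eta_q^{(n-1,1)}$. The matrix $Y_{s_i}$ is diagonalizable,
with $n-1$ eigenvalues $q$ and one eigenvalue $-1$. So the matrices
$q^{1-j}\bigwedge^jY_{s_i}$ satisfy (\ref{eq:hecke}). Identifying this module
by its specialization at $q=1$, we obtain
\begin{equation*}
\chi_q^{(n-j,1^j)}(T_w)+\chi_q^{(n-j+1,1^{j-1})}(T_w)
=q^{(1-j)\ell(w)}\tr\big(\textstyle\bigwedge^jY_w\big)
\end{equation*}
for $j=1,\dotsc,n-1$. Up to sign, these traces are the coefficients of the
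characteristic polynomial of $Y_w$, which can be computed in polynomial time.
\end{proof}

\section{Open problems}\label{s:probs}

For induced sign characters, Theorem~\ref{t:families} and
Proposition~\ref{p:easy} leave only the families in which $n-\lambda_1$ is
unbounded but is not eventually bounded below by any positive power of $n$.
For irreducible characters there is a further gap. A shape with a long first
row, a long first column and few other boxes may have exponential dimension,
and yet contain no large two-row or two-column shape.

\begin{prob}
Decide whether the characters $\chi_q^{(a,2,1^a)}$ have a cancellation-free
formula at the natural basis.
\end{prob}

The authors of \cite{KLS} also ask for interpretations of $\epsilon_q^\lambda$
and $\chi_q^\lambda$ at all elements $q^{\ell(w)/2}C'_w(q)$ of the modified
Kazhdan--Lusztig basis. Our method does not settle this question. It depends
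on coefficients of both signs, whereas these coefficients are nonnegative by a
theorem of Haiman~\cite{Haiman}. Nor does it bear on Haiman's positivity
conjecture for monomial traces, which McNulty has recently proved for hook
shapes~\cite{McN}.

\begin{prob}
Decide whether the function
$(\lambda,w,k)\mapsto[q^k]\epsilon_q^\lambda\big(q^{\ell(w)/2}C'_w(q)\big)$
belongs to $\sP$.
\end{prob}

\end{document}
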